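\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Entropy and temperature of the apparent horizon for dark energy in closed loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corrected entropy-area relations in loop quantum cosmology are obtained by giving the apparent horizon the Hawking temperature and integrating the heat flow of the matter. We show that in the closed models this procedure defines no entropy. For the inverse volume model and for the two standard loop quantizations, we construct exactly periodic scalar field solutions with $\oint\delta Q/T>0$, so a non-negative entropy production cannot repair it. In the holonomy quantization the violation survives for arbitrarily large universes and grows with the number of e-folds. We then resolve the problem in two ways. If the inverse volume dynamics is kept, the horizon has exactly one temperature and entropy with the classical limit, and we give them in closed form. If the Hawking temperature is kept, it selects one Hamiltonian from a family with arbitrary lattice refinement, inverse volume factor and curvature term. Finally, the temperature of the dark energy fluid is found to stay positive when inverse volume effects carry its equation of state across $-1$.
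\end{abstract}

\maketitle

\section{Introduction}

Observations indicate that the present universe is dominated by dark energy, whose nature is unknown (see \cite{Copeland} for a review). Thermodynamics gives constraints on it that depend little on the model. These have been sought both for the fluid and for the horizon that encloses it.

Following Jacobson \cite{Jacobson}, Cai and Kim \cite{CaiKim} derived the Friedmann equations from the Clausius relation $\delta Q=TdS$ on the apparent horizon. Cai, Cao and Hu \cite{CCH} reversed the argument and obtained a corrected entropy-area relation from a modified Friedmann equation. The recent treatment of Liu \cite{Liu} covers all equations of the form $H^2+k/a^2=g(\rho)$. A second approach absorbs the corrections into an effective fluid \cite{LiZhu,Zhang}. Corichi and Gallegos \cite{CG} have used it for curved universes, with an assumed function $S(A)$. There the heat is no longer the energy flux of the matter. When the Clausius relation fails for the matter flux, the usual remedy is to add an entropy production term \cite{EGJ,AkbarCai}.

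Loop quantum cosmology (LQC) \cite{Bojowald,AS} modifies the Friedmann equation through holonomy and inverse volume corrections. In its closed models \cite{Vandersloot,APSV,SKL,CK} the corrections depend explicitly on the scale factor, so the constructions of \cite{CCH,Liu} do not apply. Xiao and Zhu \cite{XZ} studied the closed model with inverse volume corrections. Assuming the Hawking temperature, they wrote a modified entropy-area relation that contains integrals over the history of the universe. Whether these integrals define a function of state was not examined.

For the fluid itself, Saridakis, Gonz\'alez-D\'{\i}az and Sig\"uenza \cite{SGS} argued that the temperature has the sign of $1+\omega$, where $\omega=P/\rho$. Ref.~\cite{XZ} applied this argument to the corrected equation of state and concluded that quantum geometry can make the temperature zero or negative.

This paper has three aims. The first is to decide whether the horizon of closed LQC has an entropy at the Hawking temperature. It has none, even if entropy production is allowed and the entropy may depend on the matter (Results 1 and 2). The second is to find what replaces it. We determine the unique consistent temperature of the inverse volume model (Result 3), and the unique Hamiltonian, within a general family, that is consistent with the Hawking temperature (Result 4). The third is to correct the thermodynamic variables of the fluid (Result 5).

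Section \ref{sec2} gives the effective dynamics and constructs the periodic solutions. Section \ref{sec3} derives the thermodynamic results, and Sec.~\ref{sec4} discusses them. The speed of light, $\hbar$ and $k_B$ are set to one.

\section{Effective dynamics and cycles in LQC}
\label{sec2}

We consider a Friedmann-Robertson-Walker universe with curvature $k$, and take $k=1$ except in Sec.~\ref{sec3c}. Let $v\propto a^3$ be the spatial volume and $b=c/a$, where $c$ is the connection. Then $\{b,v\}=4\pi G\gamma$, with $\gamma$ the Barbero-Immirzi parameter. The effective constraints have the form
\begin{equation}
{\cal H}_{\rm eff}=-\frac{3v}{8\pi G}\,y(a,b)+{\cal H}_{\rm m}\approx0 ,
\end{equation}
where ${\cal H}_{\rm m}$ does not depend on $b$. The density and pressure, including their quantum corrections, are $\rho={\cal H}_{\rm m}/v$ and $P=-\partial{\cal H}_{\rm m}/\partial v$. The constraint and Hamilton's equations give
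\begin{gather}
y=\frac{8\pi G}{3}\rho,\qquad H=\frac{\dot a}{a}=\frac{\gamma}{2}\,\partial_by,\label{eom1}\\
8\pi G(\rho+P)=-a\,\partial_ay-\frac{2}{\gamma}\,\dot b .\label{eom2}
\end{gather}
These imply $\dot\rho+3H(\rho+P)=0$. We call a point $(a,b)$ a \emph{state}, and a smooth curve with $\dot a=aH(a,b)$ a \emph{history}. Along a history, Eqs.~(\ref{eom1}) and (\ref{eom2}) fix $\rho$ and $P$. A periodic history is a \emph{cycle}.

Model I is the inverse volume model \cite{Vandersloot,MS,XZ},
\begin{equation}
y={\cal S}\left[\frac{(b-1/a)^2}{\gamma^2}+\frac1{a^2}\right]=\frac{H^2}{\cal S}+\frac{\cal S}{a^2}.\label{mI}
\end{equation}
With $q=a^2/a_\star^2$, the function ${\cal S}$ of \cite{XZ} reduces to
\begin{equation}
{\cal S}=\tfrac12q(3-q^2)\quad(q<1),\qquad{\cal S}=1\quad(q\ge1).
\end{equation}
The model is meant for $q>3/j$, where $j$ is the half-integer quantization parameter. Models II and III are the holonomy quantization \cite{APSV,SKL} and the connection quantization \cite{CK},
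\begin{align}
\ell^2y&=\sin^2(\lambda b-\xi)-\sin^2\xi+(1+\gamma^2)\xi^2,\label{mII}\\
\ell^2y&=(\sin\lambda b-\xi)^2+\gamma^2\xi^2 .\label{mIII}
\end{align}
Here $\lambda^2$ is the area gap, $\xi=\lambda/a$ and $\ell=\gamma\lambda$. The critical density is $\rho_c=3/(8\pi G\ell^2)$.

Each model has a curve $b=b_0(a)$ on which $H=0$ and $\partial_b^2y>0$. In model III this requires $\xi<1$. Near this curve we may use $H$ as a coordinate in place of $b$. Since $\partial_by=0$ on the curve,
\begin{equation}
y=y_0(a)+y_2(a)H^2+O(H^3).\label{exp}
\end{equation}
The coefficients are
\begin{equation}
\begin{array}{lll}
{\rm I}: & y_0={\cal S}/a^2, & y_2=1/{\cal S},\\[2pt]
{\rm II}: & y_0=a^{-2}+(\xi^2-\sin^2\xi)/\ell^2,\ \ & y_2=1,\\[2pt]
{\rm III}:\ & y_0=a^{-2}, & y_2=1/(1-\xi^2).
\end{array}\label{coef}
\end{equation}

We describe the dark energy by a canonical scalar field,
\begin{equation}
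{\cal H}_{\rm m}=\frac{D(a)p_\phi^2}{2v}+vU(\phi),\qquad\nu\equiv\frac{d\ln D}{d\ln a}.
\end{equation}
The inverse volume factor $D>0$ is arbitrary, except that $D\to1$ and $\nu\to0$ at large $a$. The standard choice \cite{Bojowald}, with $0<l<1$, is $D=p_l^{3/(2-2l)}$, where
\begin{multline}
p_l=\frac{3q^{1-l}}{2l}\bigg\{\frac{(q+1)^{l+2}-|q-1|^{l+2}}{l+2}\\
-\frac{q\left[(q+1)^{l+1}-{\rm sgn}(q-1)|q-1|^{l+1}\right]}{l+1}\bigg\}.
\end{multline}
For this choice $\nu$ is continuous, and direct differentiation gives
\begin{equation}
\nu(0)=\frac{3(2-l)}{1-l}>6,\qquad\nu(a_\star)=-\frac{3(2-l)}{2l}<0 .\label{nu}
\end{equation}
The kinetic energy density $K=\dot\phi^2/2D$ obeys
\begin{equation}
\rho=K+U,\qquad K=\frac{3(\rho+P)}{6-\nu}.\label{K}
\end{equation}

We call a cycle \emph{admissible} if $\nu<6$ and $0<K<\rho$ along it, with $K$ computed from the second of Eqs.~(\ref{K}). Every admissible cycle is an exact solution for some smooth, positive, periodic potential. To see this we adapt the reconstruction of Ellis and Madsen \cite{EM}. Put
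\begin{equation}
\phi(t)=\int^t\!\sqrt{2DK}\,dt,\qquad U(\phi(t))=\rho-K ,
\end{equation}
and $p_\phi=v\dot\phi/D$. Since $\dot\phi$ is positive and periodic, this defines $U$ as a smooth periodic function. The field has the required $\rho$ and $P$, so the gravitational equations hold. Moreover
\begin{equation}
\frac{d(v\rho)}{dt}=-P\dot v+\dot\phi\left(\dot p_\phi+v\frac{dU}{d\phi}\right).
\end{equation}
Energy conservation makes the bracket vanish, and this is the remaining field equation. If $\phi$ is regarded as an angle, as for an axion, the whole system returns to its initial condition after one period.

Admissible cycles are easy to find. Take any smooth periodic function $h$ and let
\begin{equation}
a(t)=a_0+\epsilon h(t),\label{small}
\end{equation}
with $b(t)$ near $b_0$ determined by $H=\dot a/a$. Then $\dot b=O(\epsilon)$. Equations (\ref{eom2}) and (\ref{K}) give $K/\rho=-a_0y_0'/[(6-\nu)y_0]+O(\epsilon)$, where the prime is $d/da$. The cycle is therefore admissible for small $\epsilon$ if the model is smooth near $a_0$, $y_0>0$, and
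\begin{equation}
0<-\frac{d\ln y_0}{d\ln a}<6-\nu\quad\text{at }a_0.\label{reg}
\end{equation}
We call such an $a_0$ a \emph{regular radius}.

In models II and III the slope in (\ref{reg}) tends to $2$, so all large radii are regular. In model I, for $a<a_\star$, the slope is $4q^2/(3-q^2)\in(0,2)$. Every radius with $\nu\le4$ is then regular, and by (\ref{nu}) these include an interval just below $a_\star$. On the small cycles of model I one has $-1<P/\rho<-1/3$, the range of ordinary dark energy.

\section{Thermodynamic properties of the horizon and the dark energy}
\label{sec3}

This section has four parts. We first evaluate the Clausius integral at the Hawking temperature. We then determine the consistent temperature of model I, and the Hamiltonians for which the Hawking temperature is consistent. The last part treats the fluid.

\subsection{Clausius integral of the apparent horizon}
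\label{sec3a}

The apparent horizon has radius $r$, area $A=4\pi r^2$, volume $V=4\pi r^3/3$ and Hawking temperature $T_{\rm A}=1/(2\pi r)$. We write
\begin{equation}
x=\frac1{r^2}=H^2+\frac{k}{a^2}.
\end{equation}
As in \cite{CaiKim,CCH,XZ}, the heat is the matter energy that crosses the horizon,
\begin{equation}
\delta Q=A(\rho+P)Hr\,dt=-V\,d\rho .\label{Q}
\end{equation}
Hence $\delta Q/T_{\rm A}$ is a one-form on the space of states,
\begin{equation}
\Theta=\frac{\delta Q}{T_{\rm A}}=-\frac{\pi}{G}\frac{dy}{x^2}.\label{Theta}
\end{equation}
The entropy proposed in \cite{XZ} is, by construction, the integral of $\Theta$ along the history. One may instead project the flux along the horizon and use Hayward's surface gravity \cite{Hayward,CaiCao}. This multiplies both $\delta Q$ and $T_{\rm A}$ by $-(1-\dot r/2Hr)$ and leaves $\Theta$ unchanged.

Suppose that an entropy obeys $T_{\rm A}dS\ge\delta Q$, which allows any non-negative entropy production. Then every periodic solution must satisfy the Clausius inequality
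\begin{equation}
\oint\Theta\le0 .\label{ineq}
\end{equation}

We test this on the cycles (\ref{small}). Define a function $g$ by $g(a^{-2})=y_0(a)$, so that its derivative is $-a^3y_0'/2$. By Eq.~(\ref{exp}),
\begin{gather}
\zeta\equiv y-g(x)=\sigma(a)H^2+O(H^3),\\
\sigma=y_2+\tfrac12a^3y_0' .
\end{gather}
The form $dg(x)/x^2$ is exact. Integrating the rest of $\Theta$ by parts, we get
\begin{equation}
\oint\Theta=-\frac{2\pi}{G}\oint\frac{\zeta\,dx}{x^3}.
\end{equation}
On the cycle, $\zeta=\sigma(a_0)\epsilon^2\dot h^2/a_0^2+O(\epsilon^3)$, $\dot x=-2\epsilon\dot h/a_0^3+O(\epsilon^2)$ and $x^{-3}=a_0^6+O(\epsilon)$. Therefore
\begin{equation}
\oint\Theta=\frac{4\pi}{G}\,\sigma(a_0)\,a_0\,\epsilon^3\oint\dot h^3dt+O(\epsilon^4).\label{cubic}
\end{equation}
The last integral can have either sign. For example, $h=a_0[\sin(t/a_0)\pm\frac14\sin(2t/a_0)]$ gives $\oint\dot h^3dt=\pm3\pi a_0/4$, and so
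\begin{equation}
\oint\Theta=\pm\frac{3\pi^2a_0^2}{G}\,\sigma(a_0)\,\epsilon^3+O(\epsilon^4).
\end{equation}
In general relativity $\sigma=0$. For the three quantum models, Eq.~(\ref{coef}) gives
\begin{align}
\sigma_{\rm I}&=\frac1{\cal S}-{\cal S}+\frac{a{\cal S}'}{2}>0\qquad(a<a_\star),\\
\sigma_{\rm II}&=-\frac1{\gamma^2}\left(1-\frac{\sin2\xi}{2\xi}\right)<0,\\
\sigma_{\rm III}&=\frac{\xi^2}{1-\xi^2}>0 .
\end{align}
In each model one of the two signs violates (\ref{ineq}). By Sec.~\ref{sec2}, the violating cycle is a periodic solution of the full system.

The potential of that solution was adapted to the cycle. For an entropy that depends only on the geometry, no such adaptation is needed. Fix any smooth potential that takes all positive values. At each instant of the violating cycle, choose $\phi$ and $p_\phi$ so that the potential and kinetic energy densities are $\rho-K$ and $K$. The solution with these data has the same $a,b,\dot a,\dot b$ as the cycle at that instant. If $S(a,b)$ obeyed $T_{\rm A}dS\ge\delta Q$ on all solutions, it would obey it at every point of the cycle, and (\ref{ineq}) would follow. We have thus shown the following.

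\medskip\noindent\textbf{Result 1.} \emph{Near every regular radius $a_0<a_\star$ of model I, and near every sufficiently large radius of models II and III, there are admissible cycles with $\oint\delta Q/T_{\rm A}>0$. In each model:}

\emph{(a) there is a smooth positive periodic potential for which no function of the instantaneous geometry and field obeys $T_{\rm A}dS\ge\delta Q$ on all solutions;}

\emph{(b) for any fixed smooth potential that takes all positive values, such as $m^2\phi^2/2$, no differentiable function $S(a,b)$ obeys it on all solutions.}
\medskip

Three remarks are in order. First, the redefinitions of the heat in \cite{Liu} replace $y$ by a function $\chi(y)$ in (\ref{Theta}). This multiplies the leading term of (\ref{cubic}) by $d\chi/dy$, so Result 1 holds for each of them wherever $d\chi/dy\ne0$. Second,
\begin{equation}
d\Theta=-\frac{8\pi}{G}\left[a^3\sigma H+O(H^2)\right]da\wedge dH ,
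\end{equation}
so $\int\Theta$ already depends on the path among purely expanding histories. Third, the effect is different from cosmological hysteresis \cite{ST,DS}, which is measured by $\oint P\,dv$. That integral is zero on our cycles.

We now ask how large the violation can be. In model I,
\begin{equation}
x=X(a,y)={\cal S}y+\frac{1-{\cal S}^2}{a^2}.\label{XI}
\end{equation}
Consider a cycle with one bounce at $a_1$, one recollapse at $a_2$, and $\rho+P\ge0$. Let $y_+(a)$ and $y_-(a)$ describe its expanding and contracting parts. With $\Phi=\pi/(G{\cal S}X)$ we have $\Theta=d\Phi-\partial_a\Phi\,da$ and $\partial_y\Phi=-\pi/(GX^2)$. It follows that
\begin{equation}
\oint\Theta=\frac{\pi}{G}\int_{a_1}^{a_2}da\int_{y_-(a)}^{y_+(a)}dy\;\partial_aX^{-2}.\label{area}
\end{equation}
The integrand vanishes for $a>a_\star$. For $a<a_\star$ put $\eta=a_\star^2y$. The functions $y_\pm$ do not increase with $a$, and $H^2\ge0$, so
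\begin{equation}
\tfrac12(3-q^2)\le\eta\le a_\star^2y_0(a_1)<\tfrac32 .\label{region}
\end{equation}
In this region
\begin{equation}
\partial_q(a_\star^2X)=\frac{d{\cal S}}{dq}\,(\eta-3+q^2)-\frac{1-{\cal S}^2}{q^2}<0 .
\end{equation}
The integrand of (\ref{area}) is therefore positive, and $|\oint\Theta|$ is less than its integral over the whole region $\frac12(3-q^2)<\eta<\frac32$, $0<q<1$. At fixed $\eta$, the quantity $(a_\star^2X)^{-2}$ runs from $q^2=3-2\eta$, where $H=0$, to $\eta^{-2}$ at $q=1$. Thus
\begin{equation}
\left|\oint\Theta\right|<\frac{\pi a_\star^2}{G}\int_1^{3/2}\!\left(\frac1{\eta^2}-3+2\eta\right)d\eta=\frac{\pi a_\star^2}{12G}.\label{bound}
\end{equation}

Conversely, take two smooth non-increasing functions $y_\pm>y_0$ on $(a_1,a_2)$ that coincide near the ends and meet $y_0$ transversally there. They define a cycle through $H=\pm\sqrt{{\cal S}(y_\pm-y_0)}$. Let $a_1/a_\star\to0$, which is allowed for large $j$, and $a_2\to a_\star$. Let $y_-$ approach $y_0$, and let $y_+$ stay close to $y_0(a_1)$ until just before $a_2$. These cycles fill the region, so the bound is approached.

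In model II the violation is not confined to small universes. Introduce the curvature variable $u=r^2/a^2=1/(1+\dot a^2)$, which is also used in \cite{LS}. On the low density branch,
\begin{equation}
\sin^2(\lambda b-\xi)=\tfrac12\left(1-\sqrt{1-4\ell^2H^2}\right).
\end{equation}
Expanding Eq.~(\ref{mII}) with $H^2=(1-u)x$ and $a^{-2}=ux$, we find
\begin{gather}
y=x+\ell^2x^2f(u)+O(\ell^4x^3),\label{ylarge}\\
f(u)=(1-u)^2+\frac{u^2}{3\gamma^4}.
\end{gather}
To this order,
\begin{equation}
\Theta=d\left(\frac{A}{4G}-\frac{\pi\ell^2}{G}f\right)+\frac{2\pi\ell^2}{G}f(u)\,d\ln A .\label{log}
\end{equation}
For $u=0$ this is the logarithmic correction of the flat model \cite{CCH}. In the closed model its coefficient depends on $u$. At $u=1$ it is $1/(3\gamma^4)$ times the flat value, a factor of about $105$ for $\gamma=0.2375$.

Now fix a periodic profile $a(t)$ and enlarge it to $La(t/L)$. This leaves $u$ unchanged and scales $x$ by $L^{-2}$. The remainder in (\ref{ylarge}) and its derivative with respect to $t/L$ are $O(L^{-6})$, so they contribute $O(L^{-2})$ to $\oint\Theta$. Since $A=4\pi a^2u$, we obtain
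\begin{equation}
\lim_{L\to\infty}\oint\Theta=\frac{4\pi\ell^2}{G}\oint f(u)\,d\ln a .\label{anomaly}
\end{equation}
In the same limit, $K/\rho$ tends uniformly to $\frac13[1-a\ddot a/(1+\dot a^2)]$. A profile with $|a\ddot a|\le\frac12$ is therefore admissible for large $L$.

Such a profile can be built by prescribing $\dot a^2$ as a smooth function of $n=\ln(a/a_1)\in[0,{\cal N}]$ on each branch, with slope at most $1$ in absolute value. Take $\dot a^2=n$ near $n=0$ and $\dot a^2={\cal N}-n$ near $n={\cal N}$. Outside two end intervals of fixed length, keep $u$ equal to a constant $u_+$ during expansion and $u_-$ during contraction. The right side of (\ref{anomaly}) is then
\begin{equation}
\frac{4\pi\ell^2}{G}\left[f(u_+)-f(u_-)\right]{\cal N}+O(1)
\end{equation}
for large ${\cal N}$. The bracket can be made positive because $f$ is not constant. These calculations give our second result.

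\medskip\noindent\textbf{Result 2.} \emph{In model I, consider cycles with one bounce, one recollapse and $\rho+P\ge0$. If such a cycle is at least as dense in expansion as in contraction at every $a$, and denser at some $a<a_\star$, it violates the Clausius inequality. All such cycles obey $|\oint\Theta|<\pi a_\star^2/12G$, and the constant is optimal as $j\to\infty$. In model II the Clausius integral has the scale-independent limit (\ref{anomaly}), and it is unbounded above on admissible cycles of arbitrarily low density.}

\subsection{Modified temperature and entropy-area relation}
\label{sec3b}

We keep the dynamics and the heat (\ref{Q}), and allow the temperature to be any positive function $T(a,b)$. As in Carath\'eodory's formulation of thermodynamics \cite{Cara}, the question is which functions are integrating factors.

Suppose first that $\delta Q=TdS$ on all histories, for some $S(a,b)$. At a state with $H\ne0$ the tangents $(aH,\dot b)$ span the plane, since $\dot b$ varies with $\rho+P$. By continuity we then have everywhere
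\begin{equation}
dS=-\frac VT\,d\rho,\label{dS}
\end{equation}
and consequently
\begin{equation}
d\left(\frac VT\right)\wedge d\rho=0 .\label{crit}
\end{equation}

Condition (\ref{crit}) also follows from the Clausius inequality alone. Assume that $y$ and $T$ are even in $H$ near the curve $b=b_0(a)$, and that $\oint\delta Q/T\le0$ on all admissible cycles. Let $a_0$ be a regular radius. The cycles $a=a_0[1+\epsilon\cos(t/a_0)]$ are admissible for small $\epsilon$, and they fill a punctured neighborhood of the state $(a_0,b_0(a_0))$. On each of them $\rho$ and $V/T$ are even in $t$, so $\oint\delta Q/T=0$.

Suppose that (\ref{crit}) fails at a point of one of these cycles with $H\neq0$. Near that point the cycle is a graph $b=\beta(a)$. Replace it by $\beta+s\psi$, where $\psi(a)\ge0$ is a smooth bump of small support, and recover the time from $dt=da/(aH)$. The new curve is a cycle. It is admissible for small $|s|$, since $K$ depends continuously on $a$, $b$ and $db/da$. By Stokes' theorem, its Clausius integral is the integral of the two-form in (\ref{crit}) over the thin region between the two graphs, up to orientation. This is nonzero and changes sign with $s$, which contradicts the inequality. Hence (\ref{crit}) holds in a neighborhood of $(a_0,b_0(a_0))$.

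We apply this to model I. For $a>a_\star$ the gravitational dynamics is classical and $x=y$, so we require $T=T_{\rm A}$ there. Equation (\ref{dS}) then gives $S=\pi/(Gy)$ in that region, up to a constant. The level curves of $\rho$ are
\begin{equation}
H^2={\cal S}(a)\left[y-y_0(a)\right].
\end{equation}
Since $y_0$ is strictly decreasing, every state is joined to the region $a>a_\star$ by such a curve, along which $a$ increases. By (\ref{dS}), $S$ is constant on these curves. Thus $S=\pi/(Gy)$ at every state. The differential $d\rho$ never vanishes, so (\ref{dS}) also fixes $T$. Using Eq.~(\ref{XI}), define
\begin{equation}
Z=yr^2=\frac1{\cal S}\left[1-(1-{\cal S}^2)\frac{A}{4\pi a^2}\right].
\end{equation}
The solution is
\begin{align}
S&=\frac{A}{4GZ}=\frac{3}{8G^2\rho},\label{Snew}\\
T&=\frac{Z^2}{2\pi r}=\frac{8G^2}{3}\rho^2V .\label{Tnew}
\end{align}
Substitution confirms that $TdS=-Vd\rho$.

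The inequality leads to the same temperature. Suppose that all radii $a>a_1$ other than $a_\star$ are regular, and that $T$ is continuous, even in $H$, and analytic on each side of $a_\star$. Then (\ref{crit}) extends from the curve $b=b_0(a)$ to all $b$. So $V/T$ is constant along each level curve of $\rho$ and equals its classical value $8\pi^2/(3y^2)$. This is again (\ref{Tnew}).

\medskip\noindent\textbf{Result 3.} \emph{In model I, Eqs.~(\ref{Snew}) and (\ref{Tnew}) are the only entropy (up to a constant) and temperature that are functions of state, satisfy $\delta Q=TdS$ for arbitrary matter, and have $T=T_{\rm A}$ for $a>a_\star$. Under the assumptions of the last paragraph, the Clausius inequality on admissible cycles already forces this temperature for $a>a_1$.}
\medskip

Equation (\ref{Snew}) replaces the history integrals of \cite{XZ} by an algebraic expression. Since $0<r\le a$, we have ${\cal S}\le Z\le1/{\cal S}$, and so
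\begin{equation}
{\cal S}^2\le\frac{T}{T_{\rm A}}\le\frac1{{\cal S}^2}.
\end{equation}
The temperature is finite and positive at every state, including the turning points, where $T={\cal S}^2T_{\rm A}$. Also $\dot S=9H(\rho+P)/(8G^2\rho^2)$. During expansion, the horizon entropy is thus non-decreasing exactly when $\rho+P\ge0$.

\subsection{Hamiltonians compatible with the Hawking temperature}
\label{sec3c}

Now we keep $T=T_{\rm A}$ and vary the dynamics. For $k=0,\pm1$, consider
\begin{equation}
y=y_0(a)+{\cal S}(a)\,\frac{\sin^2\left[\lambda(a)(b-b_0(a))\right]}{\gamma^2\lambda(a)^2},\label{family}
\end{equation}
where $y_0$, $b_0$, ${\cal S}>0$ and $\lambda>0$ are arbitrary smooth functions on $a>a_1$. We also allow the limit $\lambda\equiv0$. The family contains models I and II, the flat models with any lattice refinement and inverse volume factor, and the open model of \cite{Vopen}. We assume that a horizon exists for some state at each $a$. As the classical limit we require ${\cal S}\to1$ and $y_0\to0$ for $a\to\infty$.

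With $\ell=\gamma\lambda(a)$, Eq.~(\ref{eom1}) gives $H^2=(y-y_0)[{\cal S}-\ell^2(y-y_0)]$. Therefore $x=X(a,y)$, where
\begin{equation}
X=-\ell^2y^2+({\cal S}+2\ell^2y_0)\,y+\frac k{a^2}-{\cal S}y_0-\ell^2y_0^2 .\label{Xgen}
\end{equation}
For $T=T_{\rm A}$, condition (\ref{crit}) reads $dx\wedge dy=0$. This means $\partial_aX=0$ wherever $H\neq0$. But $\partial_aX$ is a polynomial in $y$. If it vanishes on an interval of $y$ at each $a$, the three coefficients in (\ref{Xgen}) are constants. So $\ell$ is constant, and the classical limit fixes the other two:
\begin{equation}
{\cal S}+2\ell^2y_0=1,\qquad{\cal S}y_0+\ell^2y_0^2=\frac k{a^2}.
\end{equation}
Eliminating $y_0$, we find
\begin{equation}
\lambda={\rm const},\quad{\cal S}=\sqrt{1-\frac{4k\ell^2}{a^2}},\quad y_0=\frac{1-{\cal S}}{2\ell^2}.\label{unique}
\end{equation}
For $\ell=0$ the solution is general relativity, ${\cal S}=1$ and $y_0=k/a^2$. The function $b_0$ is removed by a canonical transformation. For $\ell>0$ the constraint and the Friedmann equation become
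\begin{gather}
\frac{\rho}{\rho_c}=\frac12\left[1-\sqrt{1-\frac{4k\ell^2}{a^2}}\,\cos2\lambda b\right],\label{Hunique}\\
H^2+\frac k{a^2}=\frac{8\pi G}{3}\rho\left(1-\frac\rho{\rho_c}\right).\label{Funique}
\end{gather}

Conversely, (\ref{Funique}) makes $\Theta$ exact. With $z=\rho/\rho_c$ we have $\Theta=-(\pi\ell^2/G)\,dz/[z^2(1-z)^2]=dS$, where
\begin{equation}
S=\frac{A}{4G}(1-2z)+\frac{2\pi\ell^2}{G}\ln\frac{1-z}{z}.\label{SCCH}
\end{equation}
For $z<1/2$ this is the entropy obtained by the method of \cite{CCH}. For $k=1$, Eq.~(\ref{Hunique}) keeps $z$ strictly between $0$ and $1$, so $S$ is smooth through every bounce and recollapse.

Finally, all the models (\ref{family}) are even in $H$ near $b=b_0$. For $k=1$, Sec.~\ref{sec3b} therefore shows that the Clausius inequality gives $\partial_aX=0$ on an interval of $y$ at every regular radius. That is all the derivation of (\ref{unique}) used.

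\medskip\noindent\textbf{Result 4.} \emph{A model of the family (\ref{family}) has an entropy with $\delta Q=T_{\rm A}dS$ on all histories if and only if it satisfies (\ref{unique}) or is general relativity. If $k=1$ and all radii $a>a_1$ are regular, these are also the only models that obey the Clausius inequality on all admissible cycles.}
\medskip

In the flat case this selects the improved dynamics with no gravitational inverse volume correction. Corichi and Singh \cite{CS} selected the improved dynamics by other consistency requirements. In the curved cases a correction is required, ${\cal S}=1-2k\ell^2/a^2+\cdots$, so the open model of \cite{Vopen} also has no entropy in equilibrium at $T_{\rm A}$.

Equation (\ref{Funique}) is familiar from braneworlds \cite{SS}, and it was assumed in \cite{CCH} by adding the curvature term to the flat equation. A unique polymerization of the curvature term has recently been derived from covariance and uniqueness of the vacuum \cite{Principles}. We do not claim that the Hamiltonian (\ref{Hunique}) is itself new. What Result 4 adds is that the second law on the horizon is enough to single it out.

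\subsection{Thermodynamic variables of the dark energy fluid}

Let the classical fluid have an extensive energy $E_{\rm cl}(S_{\rm m},N,v)$, where $S_{\rm m}$ is its entropy and $N$ its particle number. Following Singh \cite{Singh}, we include the inverse volume correction by replacing $1/v$ with $D/v$. This moves the energy levels and does not change their number, so
\begin{equation}
E(S_{\rm m},N,v)=E_{\rm cl}(S_{\rm m},N,\tilde v),\qquad\tilde v=v/D .\label{Efluid}
\end{equation}
For constant $\omega_{\rm cl}$ this gives $\rho=D^{\omega_{\rm cl}}\rho_{\rm cl}(v)$, which is the density used in \cite{XZ}. For a varying $\omega_{\rm cl}$ we make the replacement in its argument as well. The thermodynamics of radiation with such corrections was studied earlier in \cite{BD,MS}.

Differentiating (\ref{Efluid}) and using $d\ln\tilde v/d\ln v=1-\nu/3$, we obtain
\begin{gather}
T_{\rm m}=T_{\rm cl}(\tilde v),\qquad\mu=\mu_{\rm cl}(\tilde v),\label{Tm}\\
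\omega=\left(1-\frac\nu3\right)\omega_{\rm cl}(\tilde v),\label{w}
\end{gather}
where the classical functions are taken at the same $S_{\rm m}$ and $N$. The classical Euler relation at volume $\tilde v$ is $T_{\rm m}S_{\rm m}+\mu N=(1+\omega_{\rm cl})E$. Dividing by $v$ gives
\begin{equation}
\frac{T_{\rm m}S_{\rm m}+\mu N}{v}=\rho+P+\frac\nu3\,\omega_{\rm cl}\,\rho .\label{Euler}
\end{equation}
The last term is present because $D$ depends on the volume, so that $E$ is not extensive. Ref.~\cite{XZ} used the Gibbs and Euler relations of an extensive fluid and obtained $T_{\rm m}\propto(1+\omega)\rho a^3$. For constant $\omega_{\rm cl}$, Eq.~(\ref{Tm}) gives instead
\begin{equation}
T_{\rm m}\propto\left(D/a^3\right)^{\omega_{\rm cl}}\propto\rho a^3 .
\end{equation}
A stiff fluid shows the difference. It has $\omega=1-\nu/3$, which by (\ref{nu}) crosses $-1$ below $a_\star$, while $T_{\rm m}\propto D/a^3$ never vanishes.

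\medskip\noindent\textbf{Result 5.} \emph{For the prescription (\ref{Efluid}), the temperature and chemical potential are the classical ones at the volume $v/D$, and the Euler relation is (\ref{Euler}). A fluid with positive classical temperature keeps a positive temperature when the correction drives $\omega$ through $-1$.}

\section{Conclusion and discussion}
\label{sec4}

We have examined the assumption behind the corrected entropy-area relations of LQC, namely that the matter heat flow divided by the Hawking temperature is the change of an entropy. It is false in the inverse volume model of \cite{XZ} and in both standard closed quantizations. The periodic solutions of Result 1 violate even the Clausius inequality, so neither a more general entropy nor a non-negative production term can restore it. In the holonomy quantization the failure occurs at the order of the logarithmic correction, at arbitrarily low density.

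As long as the heat is the matter flux, either the temperature or the Hamiltonian has to change. The first choice leads uniquely to Eqs.~(\ref{Snew}) and (\ref{Tnew}) in the inverse volume model. The second leads uniquely, within the family (\ref{family}), to Eq.~(\ref{Hunique}), whose closed universe has a finite horizon entropy through the bounce. For the fluid, the vanishing and negative temperatures attributed to quantum geometry in \cite{XZ} disappear once the loss of extensivity is taken into account.

These results have definite limits. They concern the homogeneous effective equations, whose validity we have assumed. They do not contradict the effective fluid description \cite{LiZhu,Zhang,CG}, in which the heat is defined from $3x/8\pi G$ in place of $\rho$ and $\delta Q=T_{\rm A}\,d(A/4G)$ holds identically. The temperature (\ref{Tnew}) is a thermodynamic one, and we have not derived it from a radiation spectrum. Nor have we derived the factor ${\cal S}$ in (\ref{unique}) from an inverse volume operator. Either derivation would help to decide between the two resolutions.

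\end{document}
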